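# Online Matching with Increasing Returns: Tight Ratios under Compatibility Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** Customers arrive one at a time, each is compatible with some of $m$ products, and the reward from a product grows superlinearly with the customers assigned to it. Sun and Lin (2026) obtained constant competitive ratios for discrete-concave bonuses when every customer is compatible with every product, and asked what happens under compatibility constraints. We determine the answer, including the leading constants. The optimal ratio is $(2+o(1))/\log_2 m$ under adversarial arrivals. It is $(2+o(1))\ln\ln m/\ln m$ under both random-order and known i.i.d. arrivals. We then classify all families of continuous nondecreasing return functions, with arbitrary bids. Let $G(\lambda)$ be the largest factor by which the average return can grow when a load is multiplied by at most $\lambda$. If $G(2)$ is finite, the optimal ratio is $\Theta(1/G(\ln m))$ under adversarial arrivals and $\Theta(1/G(\ln m/\ln\ln m))$ under stochastic arrivals. Otherwise the ratios are $1/m$ and $m^{-1+o(1)}$. In particular, a constant ratio is possible exactly when the returns are within a constant factor of concave functions. Our algorithms need no knowledge of the number of arrivals or of their distribution.

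**Keywords:** online matching, increasing returns, compatibility constraints, competitive analysis

## 1. Introduction

Many services become more valuable as more customers use them. A delivery route gets cheaper per stop as it fills, a supplier learns by doing, and a large community offers more to each member. A platform that routes customers to such services wants to concentrate them. It seldom has a free hand, because each customer can use only some of the services.

Online matching has a well-developed theory of compatibility constraints under linear or diminishing returns. Sun and Lin (2026) recently studied increasing returns without compatibility constraints, so that only the number of arrivals is uncertain. They proved constant competitive ratios when the bonus for repeated assignments is discrete concave. They also asked how increasing returns interact with compatibility constraints and heterogeneous customers, and which reward structures permit constant ratios.

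This paper answers the first question and, in the presence of compatibility constraints, the second. Combining the two features creates a difficulty that neither has alone: an algorithm must invest in a product before learning whether later customers can use it.

### 1.1. Our Results and Technical Ideas

Table 1 lists the results. Each entry is both an algorithmic guarantee and an impossibility bound for randomized algorithms.

**Table 1.** Optimal competitive ratios with $m$ products.

| Returns | Adversarial | Random order or known i.i.d. | Result |
|---|---|---|---|
| Discrete-concave bonuses | $(2+o(1))/\log_2m$ | $(2+o(1))\ln\ln m/\ln m$ | Thm. 1 |
| Any family with $G(2)<\infty$ | $\Theta(1/G(\ln m))$ | $\Theta(1/G(\ln m/\ln\ln m))$ | Thm. 2 |
| Example: $R(y)=y^p$, $p\ge1$ | $\Theta((\ln m)^{1-p})$ | $\Theta((\ln m/\ln\ln m)^{1-p})$ | Thm. 2 |
| Any family with $G(2)=\infty$ | $1/m$ | $m^{-1+o(1)}$ | Thm. 2 |

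The *impossibility bounds* use identical products and a known number of arrivals. The sharp adversarial bound needs two effects at once. Products must keep becoming obsolete, and the algorithm's surviving products must compete for the same customers while those of the optimum never do. We obtain both by drawing compatibilities independently and afterwards grouping the products that happened not to collide. The construction then recurses on the groups.

For *arbitrary returns*, we replace each product by a family of reward targets that buy shares of customers. A target's share grows exponentially with its progress, which keeps the rounded assignments concentrated. In random order we run the same process on past customers and replay it on new ones. This also gives a constant ratio when the optimum uses only bundles of at least $\ln m$ equal bids.

For *discrete-concave bonuses* under adversarial arrivals, each product draws one exponential clock and keeps it throughout. The algorithm equalizes lower bounds on the marginal reward that each product expects, conditional on winning the customer. A kernel inequality gives exactly the constant of the impossibility bound.

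### 1.2. Related Work

Online matching goes back to Karp et al. (1990), and its budgeted version to Mehta et al. (2007). Our general model is that of Devanur and Jain (2012), with indivisible customers and without concavity. They found the optimal fractional ratio for each concave return function, and it is always at least $1-1/e$. Concave returns are studied further by Chen and Wang (2013), Patton (2026), and Kesselheim et al. (2026). Convex functions usually enter online optimization as costs or constraints (see Kesselheim et al. 2024), where they favor spreading the load.

Less is known about increasing returns. Sun and Lin (2026) is the closest work. Blum et al. (2015) study allocation and pricing with decreasing marginal costs and stochastic buyers. Emek et al. (2012) study all-or-nothing rewards in online set packing. Feldman and Izsak (2017) give secretary algorithms whose guarantees depend on the supermodular degree, which is unbounded here. We know of no earlier tight bounds for matching with superlinear returns, even for $R(y)=y^2$.

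Several of our tools have earlier sources. Exponentially growing commitment probabilities, and the logarithmic price of picking a winner, are due to Awerbuch et al. (1996). Multiplicative weights with threshold rounding are standard in online covering (Alon et al. 2009, Buchbinder and Naor 2009). Our replay step is a form of online-to-batch conversion (Cesa-Bianchi et al. 2004). Exponential clocks are used for rounding by Buchbinder et al. (2013) and Huang et al. (2026), and inequality (8) below is a version of the Poisson matching lemma of Li and Anantharam (2021).

## 2. Model and Benchmarks

Each product $i\in[m]$ has a known *return function* $R_i:[0,\infty)\to[0,\infty)$. It is continuous, nondecreasing, not identically zero, and satisfies $R_i(0)=0$. Customers $t=1,\dots,L$ arrive in sequence. Customer $t$ reveals bids $w_t\in\mathbb R_{\ge0}^m$ and is *compatible* with $i$ if $w_{ti}>0$. The customer must at once be irrevocably assigned to one product or rejected.

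A bundle $S$ of customers gives product $i$ the *load* $w_i(S)=\sum_{t\in S}w_{ti}$ and the reward $R_i(w_i(S))$. We write $\mathrm{OPT}$ for the largest total reward of disjoint bundles, and $\mathrm{Rev}$ for an algorithm's expected reward. We consider three arrival models.

- **Adversarial:** the sequence is fixed in advance. The algorithm knows neither the future bids nor $L$.
- **Random order:** the same, except that the sequence is permuted uniformly at random.
- **Known i.i.d.:** bid vectors are drawn independently from a known distribution, and $L$ is known. The benchmark is $\mathbb E[\mathrm{OPT}]$.

Fix a nonempty family $\mathcal R$ of return functions. Let $\rho_{\rm adv}(m)$, $\rho_{\rm ro}(m)$, and $\rho_{\rm iid}(m)$ be the optimal randomized competitive ratios over instances with all $R_i\in\mathcal R$. Giving every customer to one uniformly random product is $1/m$-competitive, so
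$$1/m\le\rho_{\rm adv}(m)\le\rho_{\rm ro}(m)\le\rho_{\rm iid}(m)\le 1.\tag{1}$$
The model with i.i.d. types and an independent random $L$ lies between the last two models, whether or not its distributions are known.

**Discrete-concave bonuses.** The model of Sun and Lin (2026), with compatibility constraints added, is the following special case. Bids lie in $\{0,1\}$. Product $i$ has capacity $b_i$, and its $k$th assignment earns $g_i(k)=r_i+f_i(k)$. Here $r_i\ge0$, and $f_i$ is nondecreasing and discrete concave with $f_i(0)=0$.

Set $g_i(0)=0$. Then $g_i$ is concave, so $g_i(k)/k$ is nonincreasing. Let $R_i(k)=\sum_{j\le k}g_i(j)$ for $k\le b_i$, interpolate linearly, and keep $R_i$ constant beyond $b_i$. Assigning to a full product is then the same as rejecting. We mark the optimal ratios for this special case with a star.

**Theorem 1 (Discrete-concave bonuses).** *As $m\to\infty$,*
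$$\rho^*_{\rm adv}(m)=\frac{2+o(1)}{\log_2m},\qquad \rho^*_{\rm ro}(m),\ \rho^*_{\rm iid}(m)=(2+o(1))\frac{\ln\ln m}{\ln m}.$$

**The growth index.** For $\lambda\ge1$, let $G(\lambda)\ge1$ be the least constant such that
$$R(\theta y)\le G(\lambda)\,\theta R(y)\qquad\text{for all }R\in\mathcal R,\ y>0,\ 1\le\theta\le\lambda,$$
with $G(\lambda)=\infty$ if there is none. The index is nondecreasing and satisfies $G(\lambda\lambda')\le G(\lambda)G(\lambda')$.

For discrete-concave bonuses, $G(\lambda)\le\lambda$. Indeed, $R_i(k)\ge g_i(k)(k+1)/2$ for $k\le b_i$. For $y\in(k-1,k)$ this gives $R_i(y)\ge g_i(k)(y-\frac{k-1}2)\ge yR_i'(y)/2$, so $R_i(y)/y^2$ is nonincreasing.

**Theorem 2 (Classification of return functions).** *Let $m\ge3$.*

*(a) If $G(2)<\infty$, then, with constants depending only on $G(2)$,*
$$\rho_{\rm adv}(m)=\Theta\Big(\frac1{G(\ln m)}\Big),\qquad \rho_{\rm ro}(m),\ \rho_{\rm iid}(m)=\Theta\Big(\frac1{G(\ln m/\ln\ln m)}\Big).$$

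*(b) If $G(2)=\infty$, then $\rho_{\rm adv}(m)=1/m$, and $\rho_{\rm ro}(m)$ and $\rho_{\rm iid}(m)$ are both $m^{-1+o(1)}$.*

By (1), it suffices to prove part (a) for $m$ above a threshold depending on $G(2)$.

**Corollary 1.** *In each arrival model, $\mathcal R$ admits a positive ratio independent of $m$ if and only if there is a constant $C$ such that every $R\in\mathcal R$ satisfies $R\le\widehat R\le CR$ on $(0,\infty)$ for some concave $\widehat R$.*

*Proof.* By Theorem 2, such a ratio exists exactly when $\bar G=\sup_\lambda G(\lambda)$ is finite. In that case, for each $y>0$ the affine function $x\mapsto R(y)(1+\bar Gx/y)$ dominates $R$. The infimum of these functions is concave and at most $(1+\bar G)R$. Conversely, given $\widehat R$, we have $R(\theta y)\le\theta\widehat R(y)\le C\theta R(y)$ for $\theta\ge1$. ∎

## 3. Performance Limits under Compatibility Constraints

This section gives the impossibility halves of both theorems. The proofs are in Appendix A. Unused products are compatible with nobody.

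### 3.1. Arbitrary Returns and I.I.D. Arrivals

In the following two instances, all products have the same return function and all positive bids are equal.

- In the *halving instance*, the first of $k$ customers is compatible with $2^{k-1}$ products. Each later customer is compatible with a uniformly random half of its predecessor's products.
- In the *subset instance*, there are $KQ$ equally likely customer types. For each set of $K$ types there is one product, compatible with exactly those types. A known number $k\le K$ of customers arrive i.i.d.

In both, some product can serve every customer. However, a product chosen online is likely to meet only $O(1)$ more compatible customers.

**Proposition 1.** *The upper bounds in Theorem 2 hold. Moreover, $\rho^*_{\rm iid}(m)\le(2+o(1))\ln\ln m/\ln m$.*

### 3.2. Discrete-Concave Bonuses: The Sharp Adversarial Bound

Fix integers $s\ge2$ and $N,J\ge1$, and a survival probability $q\in(0,1)$. Put $d_j=J^2(2q^{-N})^{J-j}$. All products have $g(k)=k$ and capacity $n=NJ$.

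We build random instances $I_0,\dots,I_J$. Instance $I_j$ ends with a collection of disjoint *teams*, each an ordered list of $s^j$ products. Instance $I_0$ has no customers and $\lceil d_0\rceil$ singleton teams. To build $I_j$, take $s$ independent copies of $I_{j-1}$ on disjoint products, indexed by $\mathbb Z_s$, and run them in parallel. Then do the following.

1. Play $N$ rounds. A round has $s^j$ customers $(a,k)$, with $a\in\mathbb Z_s$ and $k\in[s^{j-1}]$. Each living team draws an independent uniform label $a$, and its $k$th member is compatible with customer $(a,k)$ only. After the round, each team survives independently with probability $q$.
2. Form as many disjoint $s$-tuples of surviving teams as possible, subject to one rule. For some $\mathbf a\in\mathbb Z_s^N$, the tuple contains, from each copy $e\in\mathbb Z_s$, one team with label sequence $\mathbf a+(e,\dots,e)$.
3. Merge each tuple into a team of $I_j$. All other teams die.

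Dead products are never compatible again. By induction, any team of $I_j$ can serve all customers of $I_j$, with each member receiving one customer per round. An online algorithm must choose its products before the labels are drawn, so its products keep colliding.

**Proposition 2.** $\rho^*_{\rm adv}(m)\le(2+o(1))/\log_2m$.

## 4. Algorithms under Arbitrary Returns

Throughout this section $G(2)<\infty$. The proofs are in Appendix B.

### 4.1. The Target Market

For each product $i$ and each integer $j$ such that $R_i$ attains the value $2^j$, create a *target* $c=(i,j)$. It has value $B_c=2^j$ and required load $X_c=\min\{x:R_i(x)=2^j\}$. Giving a customer to a target means assigning it to the target's product. Define
$$H_\lambda(y)=\min\{y,1\}\,\mathbf 1\{y\ge1/\lambda\}\ \ge\ \min\{y,1\}-\mathbf 1\{y>0\}/\lambda .$$
The next lemma lets us treat the targets of a product separately.

**Lemma 1.** *If each target $c$ receives total bid at least $y_cX_c$, then for every $\lambda\ge1$ the total reward is at least $\sum_cB_cH_\lambda(y_c)/(3G(\lambda))$.*

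The market processes $n$ customers. Its parameters are $\varepsilon\in(0,1/16]$, $K\ge1$, and a decay rate $\kappa\in[0,1/2]$ with $\kappa n\le\varepsilon\ln m$. Put $\beta=(1+16\varepsilon)\ln m$. The *size* of customer $t$ for a target $c$ of product $i$ is $v_{ct}=\min\{w_{ti}/X_c,\,1/K\}$.

**Algorithm 1 (Target market).** Each target starts with weight $z_c=1/m$ and volume $M_c=0$. For customer $t$:

1. A target $c$ of product $i$ makes an offer if $w_{ti}>0$, $M_c<1$, and $\sum_{t'\le t}w_{t'i}\ge\varepsilon X_c$. The offer has price $B_cv_{ct}$ and quantity $\min\{1,z_ce^{\beta v_{ct}}\}$.
2. Accept offers in decreasing order of price, with a fixed tie-breaking rule, until their total quantity is at least one or no offer remains. Let $x_{ct}$ be the quantity of $c$ if it is accepted, and zero otherwise.
3. For each accepted target, set $z_c\leftarrow x_{ct}$ and $M_c\leftarrow M_c+x_{ct}v_{ct}$. Then multiply every weight by $1-\kappa$.

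Step 2 is well defined, because only finitely many offers exceed any positive price and every quantity is at least $m^{-2}$. Clearly $\sum_cx_{ct}\le2$. From now on, $M_c\le2$ denotes the final volume, and $z_{ct}$ denotes the weight just before step $t$.

Call a bundle $S$ *$K$-spread* for $i$ if $w_{ti}\le w_i(S)/K$ for all $t\in S$.

**Lemma 2.** *The market has the following properties.*

*(a) The accepted steps of a target with $x_{ct}<1$ have total size at most $1-7\varepsilon$.*

*(b) $z_{c,n+1}+\kappa\sum_{t\le n}z_{ct}\le1/m+\beta M_c$.*

*(c) Let $(S_i)_{i\in I}$ be disjoint $K$-spread bundles, possibly containing customers after the $n$th. If the first $n$ customers carry at least a $1-4\varepsilon$ fraction of each load, then*
$$\sum_cB_cM_c\ge\frac\varepsilon4\sum_{i\in I}R_i(w_i(S_i)).$$

Let $\mathcal C$ be the set of targets $c=(i,j)$ with $\varepsilon X_c\le w_i([L])$. It does not depend on the arrival order, and no other target ever makes an offer. The values $B_c$ of a product are distinct powers of two, and $R_i(w_i([L]))\le\mathrm{OPT}$. Hence
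$$\frac1m\sum_{c\in\mathcal C}B_c\le\frac2m\sum_iR_i\big(w_i([L])/\varepsilon\big)\le\frac{2G(1/\varepsilon)}{\varepsilon}\,\mathrm{OPT}.\tag{2}$$

### 4.2. Adversarial Arrivals

Run the market online with $K=1$, $\kappa=0$, and $\varepsilon=1/16$. These choices do not depend on $L$. Each target draws one independent threshold, uniform on $(0,4]$, and requests customer $t$ whenever $x_{ct}$ is at least its threshold. A customer with exactly one request goes to that target.

**Proposition 3.** *For large $m$, this algorithm is $\Omega(1/G(\ln m))$-competitive.*

A target's expected progress is of order $M_c$. By Lemma 2(b), the probability that it starts at all is only about $\beta M_c$. So a target that starts typically completes a $1/\beta$ fraction of its required load.

### 4.3. Random-Order Arrivals

In random order, a target that did well in the past can be pursued at full strength in the future. Fix $\varepsilon\in(0,1/16]$ and $4/\varepsilon\le K\le\ln m$, and put $\Gamma=e^{\beta/K}=m^{(1+16\varepsilon)/K}$.

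**Algorithm 2 (Replay).** Reject the first $\lceil K/2\rceil$ customers and then proceed in epochs. An epoch that starts after $n$ arrivals lasts for $h=\lfloor\varepsilon n/2\rfloor$ customers.

1. Simulate a new market on the first $n$ customers, with $\kappa=\varepsilon K/n$. Let $x_{ct}(w)$ be the quantity that $c$ would have obtained at step $t$ if $w_t$ had been replaced by $w$. Set
$$\bar x_c(w)=\frac1n\sum_{t\le n}x_{ct}(w),\qquad o_c=\min\Big\{1,\frac\Gamma n\sum_{t\le n}z_{ct}\Big\}.$$
Then $\bar x_c(w)\le o_c$ and $\sum_c\bar x_c(w)\le2$.
2. A customer $t$ of the epoch has *mass* $\bar x_c(w_t)v_{ct}$ for target $c$. Each target cuts the epoch online into consecutive blocks, closing a block as soon as its mass reaches $o_c$.
3. At the start of the epoch, each target independently selects at most one block index. Each of $1,\dots,\lceil1/o_c\rceil$ is selected with probability $o_c/4$.
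4. During its selected block, target $c$ requests each customer $t$ independently with probability $\bar x_c(w_t)/o_c$. A customer with exactly one request goes to that target.

Let $\mathrm{OPT}_K$ be the largest total reward of disjoint $K$-spread bundles.

**Proposition 4.** *There are $c_1,c_2>0$, depending only on $\varepsilon$ and $G(2)$, such that in random order Algorithm 2 earns*
$$\mathrm{Rev}\ge\frac{c_1}{G(\Gamma\ln\Gamma)}\Big(\mathrm{OPT}_K-\frac{c_2\,\mathrm{OPT}}{\ln m}\Big)^+.$$

Taking $K=\ln m$ makes $\Gamma$ constant. Thus the ratio is constant whenever $(\ln m)$-spread bundles carry a constant fraction of the optimum. Bundles dominated by a few large bids can be handled greedily, and balancing the two cases completes Theorem 2.

**Proposition 5.** $\rho_{\rm ro}(m)=\Omega(1/G(\ln m/\ln\ln m))$.

## 5. Optimal Algorithms under Discrete-Concave Bonuses

### 5.1. Random-Order Arrivals

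**Proposition 6.** $\rho^*_{\rm ro}(m)\ge(2-o(1))\ln\ln m/\ln m$.

*Proof.* Fix $\varepsilon\in(0,1/16]$ and let $K=(1+17\varepsilon)\ln m/\ln\ln m$. Let $V$ be the reward that an optimal allocation earns from bundles of fewer than $K$ customers. Its other bundles are $K$-spread, so $\mathrm{OPT}\le V+\mathrm{OPT}_K$.

Consider the rule that assigns each customer to the compatible, unfilled product with the largest $g_i(1)$. Let $u_t$ be that value, or zero if there is no such product. The rule earns some reward $A\ge\sum_tu_t$.

If the rule fills product $i$, it earns at least as much from $i$ as the optimum does. Otherwise $u_t\ge g_i(1)$ for every $t$ in the optimal bundle $S_i$. Since $g_i(k)\le kg_i(1)$, we then have $R_i(|S_i|)\le\frac{K+1}2\sum_{t\in S_i}u_t$ whenever $|S_i|<K$. Summing gives $V\le(K+3)A/2$.

Run this rule with probability $1-\varepsilon$, and Algorithm 2 otherwise. Here $\Gamma=(\ln m)^{(1+16\varepsilon)/(1+17\varepsilon)}$, so $G(\Gamma\ln\Gamma)\le\Gamma\ln\Gamma=o(K)$. For large $m$, Proposition 4 gives
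$$\mathrm{Rev}\ge\frac{2(1-\varepsilon)}{K+3}\Big(V+\mathrm{OPT}_K-\frac{c_2\,\mathrm{OPT}}{\ln m}\Big).$$
Let $m\to\infty$ and then $\varepsilon\to0$. ∎

### 5.2. Adversarial Arrivals

Let $d$ be a known upper bound on the number of products compatible with any customer. One may always take $d=m$. For large $d$, set
$$\varepsilon=(\ln d)^{-1/3},\qquad\delta=\frac\varepsilon d,\qquad\gamma=\frac{2\ln2}{\ln(1/\delta)+4},\qquad a_i=\gamma\,g_i(b_i).$$
Extend $g_i$ as a constant beyond $b_i$, and let $\Delta_{ij}=g_i(j+1)-g_i(j)$ for $j\ge0$.

The algorithm splits each customer into deterministic *shares*. Let $p_{(1)}\ge p_{(2)}\ge\cdots$ be the shares that product $i$ has received so far, padded with zeros. Its current *score* for a share $\theta>0$ is
$$\varphi_i(\theta)=\Delta_{i0}+\sum_{j\ge1}\Delta_{ij}\,\frac{p_{(j)}}{p_{(j)}+\theta}.$$
A product *retires* once at least $b_i/2$ of its shares are at least $\varepsilon$.

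**Algorithm 3 (Score balancing).** Draw independent clocks $E_i\sim\mathrm{Exp}(1)$ once. For each customer, consider the compatible products that have not retired. Reject the customer if there are none.

1. Choose shares $p_i\ge\delta$ that sum to one and maximize $\sum_i\int_\delta^{p_i}\min\{\varphi_i(\theta),a_i\}\,d\theta$. Call $i$ *capped* if $\varphi_i(p_i)>a_i$. Use a maximizer in which at most one capped product has $p_i>\delta$.
2. Reset to zero the share of every capped product with $p_i<\varepsilon$.
3. The product that minimizes $E_i/p_i$ *wins* the customer, provided the minimum is at most $1/\varepsilon$. Assign the customer to the winner if it has remaining capacity.

Shares, scores, and retirements do not depend on the clocks. Two lemmas drive the analysis. In both, a score is evaluated when the customer in question arrives.

**Lemma 3.** *If product $i$ receives a share $p>0$ of a customer, its expected reward from that customer is at least $(1-O(\varepsilon))\,p\,\varphi_i(p)$.*

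**Lemma 4.** *For any $n\le b_i$ customers of which $i$ receives positive shares, the scores of these shares sum to at least $\gamma R_i(n)$.*

**Proposition 7.** *Algorithm 3 is $(2-o(1))/\log_2d$-competitive as $d\to\infty$, for any number of products.*

Appendix C contains the proofs. Propositions 1, 2, 6, and 7, together with (1), establish Theorem 1.

## 6. Conclusion

Under compatibility constraints, the cost of increasing returns is determined by how much the average return can grow over a logarithmic range of loads. For discrete-concave bonuses, knowing the type distribution and the number of arrivals is asymptotically worth nothing beyond random order.

Several questions remain. The optimal constants under full compatibility are still open. We do not know whether $m$ can be replaced by $d$ in the random-order bounds. It would also be useful to identify the compatibility structures that keep the ratio constant.

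## References

Alon N, Awerbuch B, Azar Y, Buchbinder N, Naor J (2009) The online set cover problem. *SIAM J. Comput.* 39(2).

Awerbuch B, Azar Y, Fiat A, Leighton T (1996) Making commitments in the face of uncertainty: How to pick a winner almost every time. *STOC*.

Blum A, Mansour Y, Yang L (2015) Online allocation and pricing with economies of scale. *WINE*.

Buchbinder N, Naor J (2009) The design of competitive online algorithms via a primal-dual approach. *Found. Trends Theor. Comput. Sci.* 3(2–3).

Buchbinder N, Naor J, Schwartz R (2013) Simplex partitioning via exponential clocks and the multiway cut problem. *STOC*.

Cesa-Bianchi N, Conconi A, Gentile C (2004) On the generalization ability of on-line learning algorithms. *IEEE Trans. Inform. Theory* 50(9).

Chen XA, Wang Z (2013) A near-optimal dynamic learning algorithm for online matching problems with concave returns. arXiv:1307.5934.

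Devanur NR, Jain K (2012) Online matching with concave returns. *STOC*.

Emek Y, Halldórsson MM, Mansour Y, Patt-Shamir B, Radhakrishnan J, Rawitz D (2012) Online set packing. *SIAM J. Comput.* 41(4).

Feldman M, Izsak R (2017) Building a good team: Secretary problems and the supermodular degree. *SODA*.

Huang Z, Patton K, Yang P, Zhao J (2026) Online correlated exponential clocks. arXiv:2611.11133.

Karp RM, Vazirani UV, Vazirani VV (1990) An optimal algorithm for on-line bipartite matching. *STOC*.

Kesselheim T, Molinaro M, Patton K, Singla S (2026) Online algorithms via minimax and posterior matching. arXiv:2608.01616.

Kesselheim T, Molinaro M, Singla S (2024) Supermodular approximation of norms and applications. arXiv:2406.15180.

Li CT, Anantharam V (2021) A unified framework for one-shot achievability via the Poisson matching lemma. *IEEE Trans. Inform. Theory* 67(5).

Mehta A, Saberi A, Vazirani UV, Vazirani VV (2007) AdWords and generalized online matching. *J. ACM* 54(5).

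Patton K (2026) Online resource allocation with concave, diminishing-returns objectives. *SODA*.

Sun S, Lin Y (2026) Online stochastic allocation with increasing returns. arXiv:2609.34121.

## Appendix A. Supporting Material for Section 3

### A.1. Proof of Proposition 1

Consider either instance of Section 3.1, with return function $R$ and positive bids equal to $y$. Always $\mathrm{OPT}\ge R(ky)$.

Charge each product's reward to the first compatible customer assigned to it. Given the history at that time, the number $Z$ of later customers compatible with the product satisfies $\mathbb P(Z\ge j)\le\pi^j$. Here $\pi=1/2$ in the halving instance and $\pi=K/Q$ in the subset instance. Therefore
$$\mathrm{Rev}\le k\sum_{j\ge0}\pi^jR((j+1)y).\tag{3}$$
The subset instance has $\binom{KQ}K\le(eQ)^K$ products. For $K=\lfloor\ln m/\ln\ln m\rfloor$ and $Q=\lfloor(\ln m)/e\rfloor$, this number is at most $m$, and $\pi\to0$.

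*Discrete-concave bonuses.* Use the subset instance with $g(j)=j$, capacity $K$, $y=1$, and $k=K$. Then $\mathrm{OPT}=K(K+1)/2$, while (3) gives $\mathrm{Rev}\le(1+o(1))K$.

*The case $G(2)<\infty$.* We have $R(jy)\le jG(2)^{\lceil\log_2j\rceil}R(y)$, so (3) is $O(kR(y))$ when $\pi\le1/2$. Let $\lambda=\ln m$ for the halving instance and $\lambda=K$ for the subset instance. Choose $R$, $y$, and $\theta\in[1,\lambda]$ with $R(\theta y)>G(\lambda)\theta R(y)/2$, and set $k=\lceil\theta\rceil$. The ratio is then $O(1/G(\lambda))$.

*The case $G(2)=\infty$.* Fix $k\ge2$. Submultiplicativity forces $G(k/(k-1))=\infty$. So for every $\eta>0$ there are $R$ and $y$ with $R((k-1)y)<\eta R(ky)$. With $k$ customers, an algorithm earns at most $k\eta R(ky)$ unless some product reaches load $ky$. Letting $\eta\to0$ bounds the ratio by the probability of that event.

For adversarial arrivals take $k=2$. Make the first customer compatible with every product and the second with one uniformly random product. The probability is at most $1/m$.

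For i.i.d. arrivals use the subset instance with $K=k$ and $Q=\lfloor m^{1/k}/e\rfloor$. The probability is at most $Q^{1-k}=O_k(m^{-1+1/k})$, and $k$ is arbitrary. ∎

### A.2. Proof of Proposition 2

Instance $I_J$ has $n$ rounds, each with $s^J$ customers over all parallel copies.

*Offline value.* Suppose that each of the $s$ copies in a level-$j$ merge supplies at least $d_{j-1}$ teams. Fix a copy and a label sequence. The number of its teams that survive with this sequence is binomial, with mean at least $d_{j-1}(q/s)^N=2d_js^{-N}$. By the Chernoff bound, it is at least $d_js^{-N}$ except with probability at most $\exp(-J^2s^{-N}/4)$.

If this holds for all $s^{N+1}$ choices, the merge produces at least $d_j$ teams. There are fewer than $s^J$ merges. Hence, as $J\to\infty$, a team of $I_J$ exists with probability $1-o(1)$, and
$$\mathbb E[\mathrm{OPT}]\ge(1-o(1))\,s^Jn^2/2.\tag{4}$$

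*Online value.* Fix an algorithm. Let $ns^JP_k$ be the expected number of assignments to compatible products that already have load at least $k$. Then $P_0\le1$ and $\mathrm{Rev}=ns^J\sum_{k\ge0}P_k$.

For $k\ge1$, let $ns^JA_k$ be the expected number of pairs (product, round) in which the product starts the round alive with load at least $k$. The expected number of products that ever reach load $k$ is $ns^J(P_{k-1}-P_k)$. Each then lives for at most $1/(1-q)$ further rounds in expectation. So
$$A_k\le(P_{k-1}-P_k)/(1-q).$$

Now condition on everything before a round. Each living product is a candidate for $s$ customers, one per label, and is compatible with just one of them. Its load therefore cannot change before that customer arrives. The candidates of a fixed customer belong to distinct teams, so they are compatible with it independently, each with probability $1/s$.

A customer with $\nu$ candidates of load at least $k$ is thus assigned to such a product with probability at most $1-(1-1/s)^\nu\le1-e^{-\nu/(s-1)}$. The average of $\nu$ over customers and outcomes is $sA_k$. Jensen's inequality gives
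$$-\ln(1-P_k)\le\alpha(P_{k-1}-P_k),\qquad\alpha=\frac{s}{(s-1)(1-q)}.$$

Let $\chi(x)=-x/\ln(1-x)$, which decreases from $1$ to $0$ on $[0,1]$. The last inequality gives $P_k\le\alpha(P_{k-1}-P_k)\chi(P_k)$. Also,
$$\int_0^1\chi(x)\,dx=\int_0^\infty\frac{e^{-z}-e^{-2z}}z\,dz=\ln2.$$
At most $\sqrt\alpha$ indices have $P_{k-1}-P_k>\alpha^{-1/2}$, and each contributes $P_k\le1$. For every other index,
$$(P_{k-1}-P_k)\chi(P_k)\le\int_{P_k}^{P_{k-1}}\chi(x)\,dx+\alpha^{-1/2}\big(\chi(P_k)-\chi(P_{k-1})\big).$$
Summing yields
$$\mathrm{Rev}\le ns^J(1+\alpha\ln2+2\sqrt\alpha).\tag{5}$$

*The ratio.* Given $m$, take the largest $J$ with $s^J\lceil d_0\rceil\le m$. Then $\ln m=(1+o(1))\,n\,(\ln(1/q)+\ln(2s)/N)$. By (4) and (5),
$$\limsup_{m\to\infty}\ \rho^*_{\rm adv}(m)\ln m\le2(1+\alpha\ln2+2\sqrt\alpha)\Big(\ln\frac1q+\frac{\ln(2s)}N\Big).$$
Letting $N\to\infty$, then $q\to1$, and then $s\to\infty$ gives $2\ln2$. ∎

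## Appendix B. Supporting Material for Section 4

### B.1. Proof of Lemma 1

Fix a product with return function $R$ and load $W>0$. Its targets satisfy $\sum_cy_cX_c\le W$. Those with $X_c\le W$ have total value at most $2R(W)$.

A target with $X_c>W$ and $y_c\ge1/\lambda$ has $X_c\le\lambda W$, so $B_c\le G(\lambda)(X_c/W)R(W)$. The sum of $B_cy_c$ over these targets is at most $G(\lambda)R(W)$. The remaining targets have $H_\lambda(y_c)=0$. Finally, $2+G(\lambda)\le3G(\lambda)$. ∎

### B.2. Proof of Lemma 2

(a) Each such step multiplies the weight by $e^{\beta v_{ct}}$, and no acceptance lowers it. Decay contributes a total factor $(1-\kappa)^n\ge m^{-2\varepsilon}$. Weights never exceed one, so the total size of these steps is at most $(1+2\varepsilon)/(1+16\varepsilon)\le1-7\varepsilon$.

(b) An acceptance raises the weight by at most $x_{ct}(1-e^{-\beta v_{ct}})\le\beta x_{ct}v_{ct}$. Hence $z_{c,t+1}-z_{ct}\le\beta x_{ct}v_{ct}-\kappa z_{ct}$ at every step. Sum over $t$.

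(c) Let $u_t$ be the last accepted price if the total quantity reached one, and zero otherwise. Set $u_t=0$ for $t>n$. Rejected offers have price at most $u_t$, and $\sum_tu_t\le\sum_cB_cM_c$.

Fix $i\in I$ with $y=w_i(S_i)$ and $R_i(y)>0$. Let $c$ be its target with $R_i(y)/2<B_c\le R_i(y)$. Then $X_c\le y$, and so $v_{ct}\ge w_{ti}/y$ for $t\in S_i$. Suppose that $M_c<\varepsilon$. As fractions of $y$:

- customers after the $n$th carry at most $4\varepsilon$;
- customers at which the cumulative bid is still below $\varepsilon X_c$ carry at most $\varepsilon$;
- accepted steps with $x_{ct}=1$ carry at most $M_c<\varepsilon$;
- other accepted steps carry at most $1-7\varepsilon$, by (a).

Thus $c$ makes rejected offers of total size at least $\varepsilon$ to customers of $S_i$. Whether or not $M_c<\varepsilon$, we conclude that
$$\varepsilon B_c\le B_cM_c+\sum_{t\in S_i}u_t.$$
Summing over $i\in I$ proves the claim. ∎

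### B.3. Proof of Proposition 3

Let $y_c$ be the total size that target $c$ receives. Given its threshold, each of its requests meets another request with probability at most $2/4$. Hence $\mathbb E[y_c]\ge M_c/8$. By Lemma 2(a), $y_c\le1+M_c\le3$.

Since $\kappa=0$, every $x_{ct}$ is at most the final weight. Lemma 2(b) then gives $\mathbb P(y_c>0)\le(1/m+\beta M_c)/4$. With $\lambda=12\beta=24\ln m$,
$$\mathbb E[H_\lambda(y_c)]\ge\frac{M_c}{24}-\frac{1/m+\beta M_c}{48\beta}=\frac1{48}\Big(M_c-\frac1{m\beta}\Big).$$
Every bundle is $1$-spread, so Lemma 2(c) with $n=L$ gives $\sum_cB_cM_c\ge\mathrm{OPT}/64$. Multiply the display by $B_c$, sum over $\mathcal C$, and apply (2) and Lemma 1:
$$\mathrm{Rev}\ge\frac{\mathrm{OPT}}{144\,G(24\ln m)}\Big(\frac1{64}-\frac{16\,G(16)}{\ln m}\Big).\qquad∎$$

### B.4. Proof of Proposition 4

We may assume that $\mathrm{OPT}_K>0$. Then $L\ge K$, so at least one epoch is completed. By monotonicity it suffices to count the load from the last complete epoch. Its parameters $n$ and $h$ depend only on $L$, and they satisfy
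$$\varepsilon n/4\le h\le\varepsilon n/2,\qquad L\le(1+\varepsilon/2)^2n\le(1+2\varepsilon)n.$$
Its decay rate is admissible, since $\kappa\le2\varepsilon$ and $\kappa n=\varepsilon K\le\varepsilon\ln m$.

*Step 1: The simulated market.* For a fixed bundle, the expected fraction of its load that arrives after time $n$ is at most $2\varepsilon$. This fraction is at most $4\varepsilon$ with probability at least $1/2$. Applying Lemma 2(c) to the bundles of $\mathrm{OPT}_K$ for which this happens gives
$$\sum_cB_c\,\mathbb E[M_c]\ge\varepsilon\,\mathrm{OPT}_K/8.\tag{6}$$

*Step 2: Mass in the epoch.* Fix $c$, and let $Y$ be its total mass in the epoch. Let $\psi_t(w)\in[0,1]$ be $x_{ct}(w)$ times the size of $w$ for $c$. The function $\psi_t$ depends only on the first $t-1$ customers, and
$$M_c=\sum_{t\le n}\psi_t(w_t),\qquad Y=\frac1n\sum_{j=1}^h\sum_{t\le n}\psi_t(w_{n+j}).$$
Swapping positions $t$ and $n+j$ preserves the law of the sequence. Hence $\mathbb E[Y]=(h/n)\mathbb E[M_c]$. For $t'\le t$ and $j'\ne j$, the same swap gives
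$$\mathbb E[\psi_{t'}(w_{n+j'})\psi_t(w_{n+j})]=\mathbb E[\psi_{t'}(w_{n+j'})\psi_t(w_t)].$$
Since $M_c\le2$, these terms sum over $t'\le t$ to at most $2\mathbb E[M_c]$. By symmetry, the left-hand sides sum over all pairs $(t',t)$ to at most $4\mathbb E[M_c]$. The terms of $\mathbb E[Y^2]$ with $j'=j$ contribute at most $\mathbb E[Y]$. Therefore
$$\mathbb E[Y^2]\le\mathbb E[Y]+4(h/n)^2\mathbb E[M_c]\le2\mathbb E[Y].$$
Using $\min\{Y,1\}\ge Y-Y^2/4$, we obtain
$$\mathbb E[\min\{Y,1\}]\ge\mathbb E[Y]/2\ge\varepsilon\,\mathbb E[M_c]/8.\tag{7}$$

*Step 3: Rounding.* Condition on the arrival order, and let $y_c$ be the total size that $c$ receives in the epoch. Suppose that $c$ selects a block of mass $\mu o_c$. Then $\mu\le2$. The total size $\xi$ that it requests satisfies $\mathbb E[\xi]=\mu$ and $\mathbb E[\xi^2]\le\mu^2+\mu\le3\mu$.

Another target $c'$ requests customer $t$ with probability at most $\bar x_{c'}(w_t)/4$, independently of $c$. So each request of $c$ succeeds with probability at least $1/2$. Since $\min\{y,1\}\ge y/3-y^2/36$, the conditional mean of $\min\{y_c,1\}$ is at least $\mu/6-\mu/12=\mu/12$.

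The first $\lceil1/o_c\rceil$ blocks have total mass at least $\min\{Y,1\}$. At most $\min\{Y,1\}/o_c+1$ of them have positive mass. Hence
$$\mathbb E[\min\{y_c,1\}]\ge\frac{\min\{Y,1\}}{48},\qquad\mathbb P(y_c>0)\le\frac{\min\{Y,1\}+o_c}4 .$$
For $\lambda\ge24$ this gives $\mathbb E[H_\lambda(y_c)]\ge\min\{Y,1\}/96-o_c/(4\lambda)$.

*Step 4: Combining the bounds.* Lemma 2(b) and $\beta/K=\ln\Gamma$ give
$$o_c\le\frac{\Gamma\ln\Gamma}\varepsilon\Big(M_c+\frac1{m\beta}\Big).$$
Take $\lambda=384\,\varepsilon^{-2}\Gamma\ln\Gamma$ and average over the order. By (7),
$$\mathbb E[H_\lambda(y_c)]\ge\frac\varepsilon{1536}\Big(\mathbb E[M_c]-\frac1{m\beta}\Big).$$
Multiply by $B_c$ and sum over $\mathcal C$. The proposition follows from (2), (6), Lemma 1, and the submultiplicativity of $G$. ∎

### B.5. Proof of Proposition 5

Take $\varepsilon=1/16$ and $K=4\ln m/\ln\ln m$. Then $\Gamma=\sqrt{\ln m}$, and $\Gamma\ln\Gamma\le2K$ for large $m$.

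In an optimal bundle of load $y$, call a bid *large* if it exceeds $y/(2K)$. Let $V$ be the reward of the optimal bundles in which large bids carry at least half of the load. Deleting the large bids from any other optimal bundle leaves a $K$-spread bundle with at least half of the load. Hence $\mathrm{OPT}\le V+2G(2)\,\mathrm{OPT}_K$.

Consider the following greedy rule, which uses the sizes $v'_{ct}=\min\{w_{ti}/X_c,1\}$. Among the targets with $v'_{ct}\ge1/(2K)$ and current total size $y_c<1$, give customer $t$ to one that maximizes $B_cv'_{ct}$. Let $u_t$ be this maximum, or zero if no target qualifies.

Every positive $y_c$ lies in $[1/(2K),2]$. So $\Phi=\sum_cB_cH_{2K}(y_c)$ satisfies $\sum_tu_t\le2\Phi$.

For a bundle $S_i$ counted in $V$, choose $c$ as in the proof of Lemma 2(c). Either $y_c\ge1$ at the end, or $c$ qualified for every large bid of $S_i$, in which case $\sum_{t\in S_i}u_t\ge B_c/2$. Summing gives $V/2\le\Phi+4\Phi$. By Lemma 1, the rule earns at least $V/(30\,G(2K))$.

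Choose between this rule and Algorithm 2 with a fair coin. By Proposition 4, the expected reward is $\Omega(\mathrm{OPT}/G(2K))$ for large $m$. ∎

## Appendix C. Supporting Material for Section 5

### C.1. Properties of the Shares

Take any maximizer in Step 1 for customer $t$, and let $u_t=\max_i\min\{\varphi_i(p_i),a_i\}$. Set $u_t=0$ if no product is considered. The integrands are continuous and nonincreasing, so optimality forces $\min\{\varphi_i(p_i),a_i\}=u_t$ whenever $p_i>\delta$.

If two capped products have shares above $\delta$, both have $a_i=u_t$. Move share from one to the other until the donor reaches $\delta$ or the recipient is no longer capped. This changes neither the objective nor $u_t$. Repeating the move produces the maximizer required in Step 1.

After Step 2, the following properties hold.

- **(P1)** Each considered product has $a_i\le u_t$, or else $p_i\ge\delta$ and $\varphi_i(p_i)\le u_t$.
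- **(P2)** If $0<p_i<\varepsilon$, then $\varphi_i(p_i)\le a_i$.
- **(P3)** $\sum_{i:p_i>0}p_i\varphi_i(p_i)\ge(1-2\varepsilon)u_t$.

For (P3), the shares equal to $\delta$ total at most $\varepsilon$, and Step 2 removes at most one other share, which is below $\varepsilon$.

### C.2. Proof of Lemma 3

We drop the index $i$. Given $E=x\le p/\varepsilon$, the product wins with probability at least $e^{-x(1-p)/p}$. So it wins with probability at least $(1-e^{-1/\varepsilon})p$.

Now take an earlier customer of which it had a share $p'>0$. Given $E=x\le\min\{p,p'\}/\varepsilon$, it wins both customers if every other clock exceeds the larger of two thresholds. Bounding the larger threshold by their sum gives
$$\mathbb P(\text{wins both})\ge\int_0^{\min\{p,p'\}/\varepsilon}e^{-x(1/p+1/p')}\,dx\ge(1-e^{-1/\varepsilon})\frac{pp'}{p+p'}.\tag{8}$$

Let $Y$ be the number of earlier wins, and let $I_j$ indicate a win of the customer with share $p_{(j)}$. The increments $\Delta_j$ are nonincreasing, so $g(Y+1)\ge\Delta_0+\sum_j\Delta_jI_j$. By (8),
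$$\mathbb E[\mathbf 1\{\text{win}\}\,g(Y+1)]\ge(1-e^{-1/\varepsilon})\,p\varphi(p).$$
This reward is collected unless $Y\ge b$, which requires $E\le p_{(b)}/\varepsilon$. The expected loss from capacity is therefore at most $g(b)p_{(b)}/\varepsilon$. Since $\gamma/\varepsilon=O(\varepsilon^2)$, it remains to show that
$$g(b)\,p_{(b)}\le16\gamma\,p\varphi(p).\tag{9}$$

Assume $p_{(b)}>0$. Let $k=\lceil b/2\rceil$ and $\bar p=p_{(k)}$. The product has not retired, so $\bar p<\varepsilon$. If $p<\bar p$, then $\varphi(p)\ge g(k+1)/2\ge g(b)/4>a$, which contradicts (P2). Hence $p\ge\bar p$, and
$$p\varphi(p)\ge g(k+1)\frac{p\bar p}{p+\bar p}\ge\frac{g(b)\,\bar p}4 .$$
Among the shares of ranks $k,\dots,b$, consider the one received last. It is at most $\bar p<\varepsilon$, and at least $b-k$ shares of size at least $p_{(b)}$ preceded it. Applying (P2) at that time gives
$$\gamma g(b)\ge g(b-k+1)\frac{p_{(b)}}{p_{(b)}+\bar p}\ge\frac{g(b)\,p_{(b)}}{4\bar p}.$$
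The last two displays prove (9). ∎

### C.3. Proof of Lemma 4

Let $p_1,\dots,p_n\in[\delta,1]$ be the shares in order of arrival, and put
$$T_k=1+\sum_{j<k}\frac{p_j}{p_j+p_k}.$$
Sort the $k$ summands of $T_k$ as $1=\omega_0\ge\dots\ge\omega_{k-1}$. Additional earlier shares can only raise a score, so the score of $p_k$ is at least $\sum_{j<k}\Delta_j\omega_j$. By Chebyshev's sum inequality, this is at least $T_k\,g(k)/k$.

We claim that
$$\sum_{k\le n'}T_k\ge\gamma\sum_{k\le n'}k\qquad\text{for every }n'\le n.\tag{10}$$
Since $g(k)/k$ is nonincreasing, summation by parts then gives $\sum_kT_k\,g(k)/k\ge\gamma\sum_kg(k)=\gamma R(n)$, as required.

To prove (10), note that the points $\zeta_k=\ln p_k$ lie in an interval of length $\ell=\ln(1/\delta)$. For $a>0$, let $\nu(x)$ count the points $\zeta_1,\dots,\zeta_{n'}$ in $[x,x+a]$. This function has integral $n'a$ and is supported on an interval of length $\ell+a$. By the Cauchy–Schwarz inequality,
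$$\sum_{j,k\le n'}(a-|\zeta_j-\zeta_k|)^+=\int\nu(x)^2\,dx\ge\frac{(n'a)^2}{\ell+a}.$$

The function $\sigma(z)=1/(1+e^z)$ is convex on $[0,\infty)$, and there $\sigma(z)=\int_0^\infty(a-z)^+\sigma''(a)\,da$. Integration by parts gives
$$\int_0^\infty a^2\sigma''(a)\,da=2\ln2,\qquad\int_0^\infty a^3\sigma''(a)\,da=\frac{\pi^2}2<4\cdot2\ln2 .$$
By Jensen's inequality,
$$\sum_{j,k\le n'}\sigma(|\zeta_j-\zeta_k|)\ge n'^2\int_0^\infty\frac{a^2\sigma''(a)}{\ell+a}\,da\ge n'^2\,\frac{2\ln2}{\ell+4}=\gamma n'^2 .$$
Finally, $p_j/(p_j+p_k)\ge\sigma(|\zeta_j-\zeta_k|)$ and $\sigma(0)=1/2$. Therefore
$$\sum_{k\le n'}T_k\ge n'+\frac12\Big(\gamma n'^2-\frac{n'}2\Big)\ge\gamma\,\frac{n'(n'+1)}2.\qquad∎$$

### C.4. Proof of Proposition 7

Let $S_i$ be the optimal bundle of product $i$, chosen to consist of at most $b_i$ compatible customers. Let $\mathrm{Rev}_i$ be the algorithm's expected reward from $i$.

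Suppose that $i$ never retires. Let $n$ be the number of customers in $S_i$ with $u_t<a_i$. By (P1) and Lemma 4,
$$\sum_{t\in S_i}u_t\ge\gamma R_i(n)+(|S_i|-n)\,\gamma g_i(b_i)\ge\gamma R_i(|S_i|).$$

Suppose instead that $i$ retires. The $k$th of its shares of size at least $\varepsilon$ has score at least $\varepsilon g_i(k)/2$. For large $d$, Lemma 3 gives
$$\mathrm{Rev}_i\ge\frac{\varepsilon^2}4R_i(\lceil b_i/2\rceil)\ge\frac{\varepsilon^2}{16}R_i(b_i).$$

Lemma 3 and (P3) also give $\sum_tu_t\le(1+O(\varepsilon))\,\mathrm{Rev}$. Summing over the products and using $\gamma=O(\varepsilon^3)$, we obtain
$$\mathrm{OPT}\le\Big(\frac{1+O(\varepsilon)}\gamma+\frac{16}{\varepsilon^2}\Big)\mathrm{Rev}=\frac{1+O(\varepsilon)}\gamma\,\mathrm{Rev}.$$
Since $\gamma=(2-o(1))/\log_2d$, the proposition follows. ∎
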